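\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\begin{document}

\title{Termination of one-rule trace rewriting is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A trace monoid is obtained from a free monoid by making some pairs of
letters commute. Termination of a single rewriting rule is trivially
decidable when all letters commute, and its decidability is a
long-standing open problem when none do. We exhibit a trace monoid on
$43$ letters over which it is undecidable, even for rules whose
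left-hand side is a product of commuting letters.
\end{abstract}

\maketitle

\section{Introduction}

Free partially commutative monoids were introduced in combinatorics by
Cartier and Foata \cite{CF}. Under the name of \emph{trace monoids}
they have become a standard model of concurrent computation
\cite{Diekert,Book}. Rewriting over a trace monoid includes two
classical theories as extreme cases. If no letters commute it is string
rewriting, and if all letters commute it is the theory of vector
replacement systems, or Petri nets. A basic question about any such
system is whether it \emph{terminates}, that is, whether every
derivation from every starting point is finite.

Termination is undecidable in general, and much effort has gone into
finding how few rules suffice for this. For term rewriting, Dauchet
\cite{Dauchet} showed that one rule is enough. For string rewriting,
Matiyasevich and S\'enizergues \cite{MS} showed that three rules are
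enough. The case of one string rule is a well-known open problem, part
of Problem~21 in the list begun in \cite{DJK}; see \cite{Dershowitz}
for its history. It has been solved positively for various classes of
rules \cite{Geser,McNaughton,ZG}. In particular, McNaughton
\cite{McNaughton} proved decidability for systems with an
\emph{inhibitor}, a letter that occurs in every right-hand side and in
no left-hand side. At the other extreme, one vector replacement rule
terminates exactly when its left-hand side does not divide its
right-hand side.

One-rule systems over general trace monoids were studied by Wrathall
and Diekert \cite{WD} and by Otto \cite{Otto}, whose results concern
confluence. As far as we know, the termination problem for these
systems has remained open, the smallest published undecidability bound
being the three rules inherited from strings. We prove here that one
rule suffices. The trace monoid can be fixed in advance, and the rule
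can be taken to have an inhibitor, so McNaughton's theorem does not
extend to traces. The problem for strings is not settled by our
argument.

\medskip

Sections~\ref{s:trace} and~\ref{s:thm} recall trace rewriting and state
the theorem. Sections~\ref{s:defs} and~\ref{s:lemmas} introduce a very
restricted kind of counter machine, which we call an interval machine,
and show that the existence of an infinite run is undecidable for it.
Section~\ref{s:rule} turns an interval machine into a single rule, and
Section~\ref{s:proof} assembles the proof.

A rule of the kind we use cannot test a counter for zero. It can only
abandon the contents of a counter. To overcome this we borrow an idea
from the theory of lossy counter machines and reset nets
\cite{DFS,Mayr}: if the total of the counters can never increase, then
an infinite run eventually stops losing anything. The new difficulty is
that one rule allows each counter only two different increments,
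distributed over the available moves in a rigid pattern. We obtain
arbitrary increments by controlling how many times each move is
repeated.

\section{Trace rewriting systems}\label{s:trace}

Throughout, $\N=\{0,1,2,\ldots\}$, vectors are compared coordinatewise,
and $1$ denotes the empty word where a word is expected.

Let $\Sigma$ be a finite alphabet, in which certain pairs of distinct
letters are declared to commute. A \emph{swap} in a word exchanges two
adjacent commuting letters. We write $w\equiv w'$ if $w'$ can be
obtained from $w$ by swaps. The quotient $\Sigma^*/{\equiv}$ is a
\emph{trace monoid}, and its elements are \emph{traces}.

\begin{defn}
A \emph{rule} is a pair of words, written $l\to r$. It defines a
relation on traces: $w\to w'$ if $w\equiv ulv$ and $w'\equiv urv$ for
some words $u$ and $v$. The rule \emph{terminates} if there is no
infinite derivation $w_0\to w_1\to w_2\to\cdots$. It \emph{loops} if
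there is a derivation of positive length from some trace $w$ to a trace
of the form $uwv$.
\end{defn}

The relation $\to$ is compatible with multiplication on both sides, so
a rule that loops does not terminate.

We will view a derivation as a sequence of words, each obtained from
the one before by a swap or by a \emph{replacement} $ulv\mapsto urv$.
An individual occurrence of a letter can then be followed along the
derivation until a replacement removes it. Swaps never change the order
of two occurrences of the same letter, or of two noncommuting letters.

\section{The termination problem for one rule}\label{s:thm}

\begin{defn}
For $m\ge1$, let $\M_m$ be the trace monoid on the $2m+3$ letters
\[
c,\qquad a_0,a_1,\ldots,a_m,\qquad b_0,b_1,\ldots,b_m
\]
in which all pairs of distinct letters commute, except for the pairs
$\{c,b_i\}$ and $\{a_i,b_i\}$ with $0\le i\le m$.
\end{defn}

Thus the graph of noncommuting pairs is a tree, with centre $c$ and
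$m+1$ legs of length two. The monoid $\M_{20}$ has $43$ letters.

\begin{thm}\label{main}
There is an algorithm which, given a two-counter machine $P$, produces
an integer $n\ge1$ and a word $r$ such that, for the rule
\[
c\,a_0a_1\cdots a_{19}\,a_{20}^{\,n}\ \to\ r
\]
over $\M_{20}$, the following are equivalent:
\begin{enumerate}
\item[(i)] $P$ halts;
\item[(ii)] the rule loops;
\item[(iii)] the rule does not terminate.
\end{enumerate}
In particular, both termination and looping are undecidable for
one-rule rewriting systems over $\M_{20}$.
\end{thm}

\begin{rem}
The theorem holds over any trace monoid whose alphabet contains these
$43$ letters with the same commutations among them. Indeed, erasing all
the other letters is a homomorphism onto $\M_{20}$ that takes
derivations to derivations of the same length.
\end{rem}

\section{Definitions associated to counters}\label{s:defs}

We use three kinds of machine. For each of them, an infinite run is
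allowed to start from an arbitrary configuration.

\begin{defn}
A \emph{$d$-counter machine} has states $1,\ldots,s$, where $s\ge2$,
and finitely many \emph{edges} $(p,Z,\epsilon,p')$. Here $p$ and $p'$
are states, $Z\subseteq\{1,\ldots,d\}$, and $\epsilon\in\Z^d$ satisfies
$\epsilon_i=0$ for $i\in Z$. Such an edge leads from the configuration
$(p,x)$ to $(p',x+\epsilon)$, provided that $x$ and $x+\epsilon$ lie in
$\N^d$ and that $x_i=0$ for all $i\in Z$. The machine \emph{halts} if
some run from $(1,0)$ reaches the state $s$.
\end{defn}

\begin{prop}[Minsky {\cite[Chapter 14]{Minsky}}]\label{minsky}
It is undecidable whether a given two-counter machine halts. \qed
\end{prop}

\begin{defn}
A \emph{conservative system} of dimension $d$ is a finite nonempty set
$T$ of \emph{instructions} $t=(Z,\delta)$, where
$Z\subseteq\{1,\ldots,d\}$ and $\delta\in\Z^d$ satisfy
\[
\delta_1+\cdots+\delta_d=0,\qquad \delta_i\ge0\ \text{ for } i\in Z.
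\]
The instruction leads from $x$ to $x+\delta$, provided that both lie in
$\N^d$ and that $x_i=0$ for all $i\in Z$.
\end{defn}

\begin{defn}\label{interval}
An \emph{interval machine} has linearly ordered \emph{moves}
$1,\ldots,k$, where $k\ge1$, and \emph{counters} $1,\ldots,m$. For each
counter $i$ we are given
\begin{enumerate}
\item[(a)] a division of the moves into an initial interval $L_i$, a
middle interval $C_i$ and a final interval $R_i$, any of which may be
empty;
\item[(b)] integers $n_i\ge1$ and $g_i\ge-n_i$, and an integer
$e_{ij}\ge0$ for each $j\in C_i$.
\end{enumerate}
The move $j$ acts by the map $f_j\colon\Z^m\to\Z^m$, where
\[
f_j(x)_i=\begin{cases}
x_i-n_i&\text{if } j\in L_i,\\
e_{ij}&\text{if } j\in C_i,\\
x_i+g_i&\text{if } j\in R_i.
\end{cases}
\]
A \emph{run} is a sequence of vectors in $\N^m$, each obtained from the
one before by a move.
\end{defn}

An interval machine has neither states nor zero tests, and each map
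$f_j$ is order preserving.

\begin{eg}\label{example}
The moves
\[
f_1(x_1,x_2)=(x_1-1,\,1),\qquad f_2(x_1,x_2)=(x_1+1,\,x_2-1)
\]
form an interval machine with $n_1=n_2=1$. Neither move can be repeated
forever, but alternating them from $(1,0)$ gives an infinite run.
\end{eg}

\section{Preparatory lemmas}\label{s:lemmas}

The first reduction is routine. Keeping the state of a machine in a
fixed number of extra counters is a device that goes back at least to
\cite{HP}, and it is particularly easy when zero tests are available.

\begin{lem}\label{lem:cons}
From a two-counter machine $P$ one can compute a conservative system of
dimension $6$ that has an infinite run if and only if $P$ halts.
\end{lem}

\begin{proof}
We first construct a three-counter machine $P'$. Delete all edges of
$P$ that leave the state $s$. Let each remaining edge add $1$ to a
third counter, and call these the \emph{old} edges. Add three edges
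from $s$ to $s$, each subtracting $1$ from one of the three counters.
Finally, add the \emph{restart} edge $(s,\{1,2,3\},0,1)$.

We claim that $P'$ has an infinite run with bounded counters if and
only if $P$ halts. If $P$ halts, then $P'$ can follow a halting run,
empty its counters and restart, which gives a periodic run. Conversely,
consider an infinite run that avoids the restart edge from some point
on. After that point it cannot visit $s$, since it would stay there and
decrease the counters forever. It therefore uses only old edges, and
its third counter is unbounded. Hence a bounded infinite run restarts
infinitely often, and between two successive restarts it contains a
halting run of $P$. This proves the claim.

For each edge $(p,Z,\epsilon,p')$ of $P'$ and each
$(i,j)\in\{(4,5),(5,4)\}$, we form the instruction
$(Z\cup\{j\},\delta)$, where
\[
(\delta_1,\delta_2,\delta_3)=\epsilon,\qquad
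\delta_i=-p,\qquad \delta_j=p',\qquad
\delta_6=-(\delta_1+\cdots+\delta_5).
\]
We say that it has type $(i,j)$. These instructions form a conservative
system. A bounded infinite run of $P'$ gives an infinite run of this
system: we keep the state alternately in coordinates $4$ and $5$, with
zero in the other one, and start with coordinate $6$ sufficiently
large.

Conversely, take an infinite run of the system. It is bounded, because
the sum of the coordinates is constant. After an instruction of type
$(i,j)$ whose edge ends at $p'$, we have $x_j=p'\ne0$. The types must
therefore alternate. The next instruction subtracts the initial state
of its edge from $x_j$, and the one after that requires $x_j=0$. Thus
the next edge starts at $p'$. The edges used, together with the first
three coordinates, form a bounded infinite run of $P'$.
\end{proof}

The next lemma is the main step of the proof.

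\begin{lem}\label{lem:int}
From a conservative system $T$ of dimension $d$ one can compute an
interval machine $A$ with $3d+2$ counters that has an infinite run if
and only if $T$ has one. Moreover, $n_i=1$ for all but one of the
counters of $A$.
\end{lem}

\begin{proof}
Choose an integer $K$ larger than $|\delta_i|$ for all
$(Z,\delta)\in T$ and all $i$, and put
\[
\Lambda=(d+3)\,K\,(d+1)!,\qquad
B_i=\frac{\Lambda}{i+1}\quad(0\le i\le d).
\]
The $B_i$ are integers, $B_d\ge K$, and
\[
B_{i-1}-B_i=\frac{\Lambda}{i(i+1)}\ge(d+3)K\qquad(1\le i\le d).
\]
For $t=(Z,\delta)\in T$, let $\tau_0(t)=\Lambda-1$, and for
$1\le i\le d$ let
\[
\bigl(\tau_{2i-1}(t),\,\tau_{2i}(t)\bigr)=
\begin{cases}
(B_i+\delta_i,\ B_i+\delta_i)&\text{if } i\notin Z,\\
(B_i+K+(i+1)\delta_i,\ B_i-K)&\text{if } i\in Z.
\end{cases}
\]
Both entries lie between $B_i-K$ and $B_i+(d+2)K$. They are equal if
$i\notin Z$, and the first is strictly larger if $i\in Z$. It follows
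that
\begin{equation}\label{chain}
\tau_0(t)\ge\tau_1(t)\ge\cdots\ge\tau_{2d}(t)\ge0.
\end{equation}

The moves of $A$ are the instructions $t\in T$, in any order, followed
by \emph{auxiliary} moves $q_0<q_1<\cdots<q_{2d}$. The counters are as
follows.
\begin{enumerate}
\item[(a)] For $0\le h\le2d$ there is a counter $D_h$. An instruction
$t$ sets it to $\tau_h(t)$. An auxiliary move smaller than $q_h$ sets
it to $0$. The moves $q_h,\ldots,q_{2d}$ subtract $1$ from it.
\item[(b)] For $1\le i\le d$ there is a counter $X_i$. Every move
smaller than $q_{2i-1}$, including every instruction, subtracts $1$
from it. The move $q_{2i-1}$ sets it to $\Lambda-B_i-K$, which is
nonnegative. Every larger move adds $i$ to it.
\item[(c)] There is a counter $G$. Every instruction subtracts
$\Lambda-1$ from it, and every auxiliary move adds $1$ to it.
\end{enumerate}
This is an interval machine. The parameters $(n,g)$ of
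Definition~\ref{interval} are $(1,-1)$ for $D_h$, whose initial
interval is empty, $(1,i)$ for $X_i$, and $(\Lambda-1,1)$ for $G$,
whose middle interval is empty.

Suppose that an instruction $t$ is played in a sequence of moves. The
\emph{round governed by $t$} consists of the moves after it, up to and
including the next instruction. For a given round, let $N_h$ be the
number of its moves that lie in $\{q_h,\ldots,q_{2d}\}$. Let $x_i$ and
$x_i'$ be the values of $X_i/(i+1)$ at the start and at the end of the
round.

Call a round \emph{regular} if it has exactly $\Lambda$ moves and its
auxiliary moves come in weakly decreasing order. In a regular round
where $q_{2i-1}$ is not played, $N_{2i}$ moves add $i$ to $X_i$ and the
other $\Lambda-N_{2i}$ subtract $1$. If $q_{2i-1}$ is played, then its
last occurrence is followed by $\Lambda-N_{2i-1}$ moves, all of which
subtract $1$ from $X_i$. In a regular round we therefore have
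\begin{equation}\label{round}
x_i'=\begin{cases}
x_i+N_{2i}-B_i&\text{if $q_{2i-1}$ is not played},\\[2pt]
(N_{2i-1}-B_i-K)/(i+1)&\text{if $q_{2i-1}$ is played}.
\end{cases}
\end{equation}

Suppose first that $T$ has an infinite run, starting at $x$ and using
the instructions $t_1,t_2,\ldots$. Start $A$ with $D_h=\tau_h(t_1)$,
$X_i=(i+1)x_i$ and $G=0$, as though $t_1$ had just been played. In the
round governed by $t_\sigma=(Z,\delta)$, play $q_h$ exactly
$\tau_h(t_\sigma)-\tau_{h+1}(t_\sigma)$ times for $h=2d,\ldots,0$ in
turn, and then play $t_{\sigma+1}$. Here $\tau_{2d+1}=0$, and the
multiplicities are nonnegative by \eqref{chain}. The round is regular,
$N_h=\tau_h(t_\sigma)$, and $q_{2i-1}$ is played exactly when $i\in Z$.
By \eqref{round}, we have $x_i'=x_i+\delta_i$ for $i\notin Z$ and
$x_i'=\delta_i$ for $i\in Z$. By induction, the values $X_i/(i+1)$ at
the ends of the rounds follow the given run of $T$.

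No counter becomes negative during these rounds. The counter $D_h$
falls to $0$ and stays there until the next instruction. The counter
$G$ rises to $\Lambda-1$ and returns to $0$. The counter $X_i$ first
rises, may then be reset, and finally falls to $(i+1)x_i'\ge0$. Thus
$A$ has an infinite run.

Conversely, suppose that $A$ has an infinite run. Every auxiliary move
decreases $D_0$, so instructions are played infinitely often, and after
the first of them the run divides into rounds. Consider a round
governed by $t$. At its start, $D_h=\tau_h(t)$. No auxiliary move
increases $D_h$, and each move counted by $N_h$ decreases it by $1$.
Hence
\begin{equation}\label{deadline}
N_h\le\tau_h(t)\qquad(0\le h\le2d).
\end{equation}
Once an auxiliary move smaller than $q_h$ has been played we have
$D_h=0$, and $q_h$ cannot occur later in the round. The auxiliary moves
therefore come in weakly decreasing order. Over the round, $G$ changes
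by $N_0-(\Lambda-1)$, which is at most $0$ by \eqref{deadline}. As $G$
is a nonnegative integer, this change is $0$ in all but finitely many
rounds. Consequently all sufficiently late rounds are regular.

We claim that in a regular round governed by $t=(Z,\delta)$,
\begin{equation}\label{loss}
x_i'\le x_i+\delta_i\qquad(1\le i\le d),
\end{equation}
and that for $i\in Z$ equality forces $x_i=0$. To see this we combine
\eqref{round} and \eqref{deadline}.

Let $i\notin Z$. If $q_{2i-1}$ were played, we would have
$(i+1)x_i'\le\delta_i-K<0$, which is impossible. So it is not played,
and $x_i'\le x_i+\delta_i$.

Now let $i\in Z$. If $q_{2i-1}$ is not played, then
$x_i'\le x_i-K<x_i+\delta_i$. If it is played, then
$x_i'\le\delta_i\le x_i+\delta_i$, and equality throughout forces
$x_i=0$. This proves the claim.

Since $\sum_i\delta_i=0$, it follows from \eqref{loss} that
$\sum_i x_i$ does not increase over a regular round. This sum is a
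nonnegative integer multiple of $1/(d+1)!$, so it is eventually
constant. In all sufficiently late rounds we then have equality in
\eqref{loss} for every $i$. That is, $x'=x+\delta$, and $x_i=0$ for all
$i\in Z$. The $x_i$ are nonnegative rationals and $\delta$ is integral,
so these relations persist when every coordinate is replaced by its
integer part. This gives an infinite run of $T$.
\end{proof}

\section{The rule $\rho(A)$}\label{s:rule}

Let $A$ be an interval machine, with the notation of
Definition~\ref{interval}. For $1\le i\le m$, put $\alpha_i=|L_i|$ and
$\beta_i=|L_i|+|C_i|$. For $0\le j\le k$, define the words
\[
w_{ij}=\begin{cases}
b_i\,a_i^{\,n_i+e_{i,j+1}}&\text{if } \alpha_i\le j<\beta_i,\\
b_i\,a_i^{\,n_i+g_i}&\text{if } j=\beta_i,\\
1&\text{otherwise},
\end{cases}
\]
and let $w_j=w_{1j}w_{2j}\cdots w_{mj}$.

\begin{defn}
The rule $\rho(A)$ over $\M_m$ is $l\to r$, where
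\[
l=c\,a_0\,a_1^{n_1}\cdots a_m^{n_m},\qquad
r=b_0\,a_0\;w_0\,c\,w_1\,c\,w_2\cdots c\,w_k\;b_0 .
\]
\end{defn}

The word $r$ contains $k$ occurrences of $c$, one for each move. For
instance, the machine of Example~\ref{example} gives the rule
\[
c\,a_0a_1a_2\ \to\ b_0a_0\;b_2a_2^2\;c\;b_1a_1^2\,b_2\;c\;b_0 .
\]

For $0\le i\le m$, the occurrences of $b_i$ cut any word into segments,
which we call its \emph{$i$-cells}. The letter $b_i$ commutes with
neither $a_i$ nor $c$, so a swap never moves an occurrence of $a_i$ or
$c$ from one $i$-cell to another. The \emph{value} of an occurrence
$\kappa$ of $c$ is the vector $\nu(\kappa)\in\Z^m$ given by
\[
\nu(\kappa)_i=(\text{the number of letters $a_i$ in the $i$-cell of
$\kappa$})-n_i\qquad(1\le i\le m).
\]
Values are unchanged by swaps. In a replacement $ulv\mapsto urv$, we
say that the occurrences of $c$ and $a_0$ in $l$ are \emph{used}, and
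we call the $k$ occurrences of $c$ in $r$ the \emph{children}.

\begin{lem}\label{lem:step}
Consider a replacement $ulv\mapsto urv$. Let $\kappa$ be the occurrence
of $c$ that it uses, and let $\kappa_1,\ldots,\kappa_k$ be the
children, from left to right. For $1\le i\le m$, let $y_i$ and $z_i$ be
the numbers of letters $a_i$ in the last $i$-cell of $u$ and in the
first $i$-cell of $v$, respectively.
\begin{enumerate}
\item[(i)] We have $\nu(\kappa)=y+z\in\N^m$.
\item[(ii)] The coordinate $\nu(\kappa_j)_i$ equals $y_i-n_i$, $e_{ij}$
or $z_i+g_i$ according as $j$ lies in $L_i$, $C_i$ or $R_i$. In
particular, $\nu(\kappa_j)\le f_j(\nu(\kappa))$.
\item[(iii)] The replacement does not increase any coordinate of the
value of an occurrence of $c$ in $u$.
\item[(iv)] The two letters $b_0$ of $r$ bound a $0$-cell that contains
exactly one $a_0$, and whose occurrences of $c$ are exactly the
children.
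\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $l$ contains $n_i$ letters $a_i$ and no $b_i$.
Part (iv) is clear from the definition of $r$.

Fix $i\ge1$. The first $b_i$ of $r$ lies in $w_{\alpha_i}$, and no
$a_i$ of $r$ precedes it. So the $i$-cell containing the end of $u$ has
$y_i+n_i+z_i$ letters $a_i$ before the replacement and $y_i$ after it,
while earlier $i$-cells are unchanged. This proves (iii). The children
in that cell are the $\kappa_j$ with $j\in L_i$, which proves (ii) for
them.

If $j\in C_i$, then the $i$-cell of $\kappa_j$ is bounded by the
letters $b_i$ of $w_{j-1}$ and $w_j$, and it contains $n_i+e_{ij}$
letters $a_i$. If $j\in R_i$, then $\kappa_j$ follows the last $b_i$ of
$r$, which lies in $w_{\beta_i}$, and its $i$-cell contains
$n_i+g_i+z_i$ letters $a_i$. The inequality in (ii) follows because
$y_i$ and $z_i$ are at most $\nu(\kappa)_i$.
\end{proof}

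\begin{lem}\label{lem:forward}
If $A$ has an infinite run, then $\rho(A)$ loops.
\end{lem}

\begin{proof}
For $x\in\N^m$, put $W(x)=l\,a_1^{x_1}\cdots a_m^{x_m}$. Suppose that
$x'=f_j(x)$ lies in $\N^m$. The letters of $W(x)$ commute, so
$W(x)\equiv ulv$, where $u$ is the product of the $a_i^{x_i}$ for which
$j\in L_i$ and $v$ is the product of the others. By
Lemma~\ref{lem:step}~(ii), the child $\kappa_j$ in $urv$ has value
exactly $x'$. By part (iv) of that lemma, its $0$-cell contains one
$a_0$.

For each $0\le i\le m$, the letter $a_i$ commutes with every other
letter except $b_i$. All the letters $a_i$ in the $i$-cell of
$\kappa_j$ can therefore be brought next to $\kappa_j$ by swaps. Doing
this for every $i$, we obtain
\[
W(x)\to u'\,W(x')\,v'
\]
for some words $u'$ and $v'$.

By Dickson's lemma, any infinite sequence in $\N^m$ has a term $x$ and
a later term $x''\ge x$. Apply this to an infinite run of $A$. The
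previous paragraph gives a derivation of positive length from $W(x)$ to
a trace having $W(x'')$ as a factor, and $W(x)$ is a factor of the
trace $W(x'')$.
\end{proof}

The converse needs more care. An arbitrary trace may contain several
copies of the machine, and these may share cells and pass letters to
one another. We avoid this by following the leftmost copy that stays
active.

\begin{lem}\label{lem:back}
If $\rho(A)$ does not terminate, then $A$ has an infinite run.
\end{lem}

\begin{proof}
Take an infinite derivation. Each of $l$ and $r$ contains exactly one
$a_0$, so all words of the derivation contain the same number of
letters $a_0$. Say that a replacement has \emph{index} $p$ if it uses
the $p$th of these from the left. Let $p$ be the least index that
occurs infinitely often. After discarding an initial part of the
derivation, we may assume that every replacement has index at least
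$p$.

Let $y^{(1)},y^{(2)},\ldots$ be the values of the occurrences of $c$
used by the successive replacements of index $p$, each taken just
before that replacement. They lie in $\N^m$ by
Lemma~\ref{lem:step}~(i). We claim that for each $\sigma\ge1$ there is
a move $j(\sigma)$ with
\begin{equation}\label{lossy}
y^{(\sigma+1)}\le f_{j(\sigma)}\bigl(y^{(\sigma)}\bigr).
\end{equation}

By Lemma~\ref{lem:step}~(iv), the $\sigma$th replacement of index $p$
creates a $0$-cell $\Gamma$ whose only $a_0$ is the $p$th one, and
whose occurrences of $c$ are its children
$\kappa_1,\ldots,\kappa_k$. At this point
$\nu(\kappa_j)\le f_j(y^{(\sigma)})$ for all $j$, by part (ii) of that
lemma.

These properties persist until the next replacement of index $p$. They
are clearly preserved by swaps. Any intervening replacement
$ulv\mapsto urv$ has index greater than $p$, so the $a_0$ that it uses
lies to the right of the $b_0$ closing $\Gamma$. As $l$ contains no
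$b_0$, that letter and the whole of $\Gamma$ lie in $u$. Thus $\Gamma$
is unchanged, and by Lemma~\ref{lem:step}~(iii) the values of the
$\kappa_j$ do not increase.

The next replacement of index $p$ uses the $a_0$ in $\Gamma$. Since $l$
contains no $b_0$, the $c$ that it uses also lies in $\Gamma$, and so
is one of the $\kappa_j$. This proves \eqref{lossy}.

Now put $x^{(1)}=y^{(1)}$ and
$x^{(\sigma+1)}=f_{j(\sigma)}(x^{(\sigma)})$. The maps $f_j$ are order
preserving, so \eqref{lossy} gives $x^{(\sigma)}\ge y^{(\sigma)}\ge0$
for all $\sigma$ by induction. Hence the $x^{(\sigma)}$ form an
infinite run of $A$.
\end{proof}

\section{Proof of the theorem}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P$ be a two-counter machine. By Lemma~\ref{lem:cons}, followed by
Lemma~\ref{lem:int} with $d=6$, we can compute an interval machine $A$
with $20$ counters that has an infinite run if and only if $P$ halts.
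Number the counters so that $n_1=\cdots=n_{19}=1$, and put $n=n_{20}$.
Then $\rho(A)$ is a rule over $\M_{20}$ of the stated form, and it is
computable from $P$.

If $P$ halts, then $A$ has an infinite run, and $\rho(A)$ loops by
Lemma~\ref{lem:forward}. A rule that loops does not terminate. If
$\rho(A)$ does not terminate, then $A$ has an infinite run by
Lemma~\ref{lem:back}, and so $P$ halts. Thus (i), (ii) and (iii) are
equivalent. The undecidability assertions now follow from
Proposition~\ref{minsky}.
\end{proof}

\end{document}
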